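\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\AAA{{\mathbb A}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pt}{c}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[$F$-thresholds and jumping coefficients]{$F$-thresholds and jumping
coefficients: the failure of uniformity in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-thresholds of the reductions mod $p$ of a fixed ideal converge to
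the jumping coefficients of its multiplier ideals. We show that the
difference between the two invariants tends to zero uniformly over all
ideals in $n$ variables if and only if $n\leq 2$. In many variables, the
bounds that follow from the Brian\c{c}on--Skoda theorem are close to optimal,
however large $p$ is.
\end{abstract}

\maketitle

\section{Introduction}

Test ideals approximate multiplier ideals, and the approximation improves
as the characteristic grows \cite{HY}. In this paper we determine how much of
this remains true when the ideal varies with the characteristic and only
the number of variables is fixed. This is a uniform version of the problem,
raised in \cite{MTW} and solved for monomial ideals in \cite{BMS}, of
describing how the invariants below depend on $p$.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$(R,\fm)$ be the local ring of $\AAA^n_k$ at the origin. Given a nonzero
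ideal $\fa\subseteq\fm$ and an $\fm$-primary ideal $J$, one puts
$$\nu^J_{\fa}(p^e):=\max\{t\geq 0\mid \fa^t\not\subseteq J^{[p^e]}\},
\qquad \pt^J(\fa):=\lim_{e\to\infty}\frac{\nu^J_{\fa}(p^e)}{p^e}.$$
The $F$-threshold $\pt^J(\fa)$ is the exponent at which the test ideal of $\fa$
enters $J$. We write $\xi^J(\fa)$ for the exponent at which the multiplier ideal
of $\fa$ enters $J$. Here the multiplier ideal is also taken in characteristic
$p$, using all divisors over $R$. For $J=\fm$ the two numbers are the $F$-pure
threshold and the log canonical threshold. One always has
$\pt^J(\fa)\leq\xi^J(\fa)$.

Several results suggest that the difference should be small whenever $p$ is
large compared with $n$. It vanishes for monomial ideals, and in that case
\cite{BMS} gives formulas $\nu^J_{\fa}(p)=\xi^J(\fa)p+\gamma$ for $p\gg0$ and
monomial $J$, with $\gamma$ a root of the Bernstein--Sato polynomial.
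For the reductions of a fixed hypersurface the difference is $O(1/p)$, by a
theorem of Musta\c{t}\v{a} and Zhang \cite{MZ}. Bhatt and Singh \cite{BS}
bounded it by $(n-2)/p$ for $J=\fm$ and cones over smooth Calabi--Yau
hypersurfaces. Closest to our question is the theorem of Bhatt, Hern\'andez,
Miller and Musta\c{t}\v{a} \cite{BHMM}, in which the ideal does vary with $p$:
the limit points, as $p\to\infty$, of $F$-pure thresholds in dimension $n$ are
exactly the log canonical thresholds in dimension $n$ and characteristic zero.

Our main results show that for general $J$ there is no uniform comparison
of this kind. Already for trinomials in three variables the difference can
stay above a positive constant. For polynomials in $n$ variables the ratio
$\xi^J/\pt^J$ can be about $n/(2\log n)$, with both numbers bounded away from
zero as $p\to\infty$ (see Theorem~\ref{thm1}). This should be compared with the
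bound $\xi^J/\pt^J\leq n$, which holds in every characteristic. One can
also have $\xi^J$ close to $1$ and $\pt^J$ at most of order $(\log n)^2/n$ (see
Theorem~\ref{thm2}).

We summarize the outcome as follows. Let $\delta_n(p)$ be the supremum of
$\xi^J(\fa)-\pt^J(\fa)$ over all $\fa$ and $J$ as above, and let $\delta'_n(p)$ be
the same supremum with $\fa$ principal.

\begin{corollary}\label{summary}
We have $\lim_{p\to\infty}\delta_n(p)=0$ if and only if $n\leq 2$. More precisely:
\begin{enumerate}
\item[(i)] If $n\leq 2$, then $\delta_n(p)\leq 3/p$ for every $p$.
\item[(ii)] If $n\geq 3$, then
$$\frac{\lfloor n/3\rfloor}{16}\leq\liminf_{p\to\infty}\delta_n(p)
\leq\limsup_{p\to\infty}\delta_n(p)\leq n.$$
\item[(iii)] There is an absolute constant $C$ such that for $n\geq 4$ and $p\geq 5$,
$$1-\frac{C(\log n)^2}{n}-\frac{3}{p}\leq\delta'_n(p)\leq 1-\frac{1}{n}.$$
\end{enumerate}
\end{corollary}

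It has long been known that test ideals can be very different from
multiplier ideals in a fixed characteristic (see \cite{MY}), and that the
ratio can approach $n$ at exponents of size $1/p$ (see Example~\ref{ex_fermat}).
The point here is that the gap persists at exponents that do not shrink
with $p$. Our examples are pull-backs of a family of hypersurfaces by the
Frobenius map of the parameter space. Their multiplier ideals are large
because the fibers have mild singularities. Their test ideals are quotients of a
relative twisted de Rham module, and a count of dimensions shows that this
module is too small.

The paper leaves the central conjecture of \cite{MTW} untouched, namely that the
$F$-pure threshold of a fixed ideal equals its log canonical threshold for
infinitely many primes. Our ideals $J$ have colength tending to infinity with
$p$, and we do not decide whether a uniform bound of order $1/p$ holds for $J=\fm$.

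\medskip

The paper is organized as follows. In \S 2 we set up the two invariants in a fixed
characteristic and prove the bounds that hold in general. In \S 3 we estimate
both invariants for Frobenius pull-backs of families. The main theorems are proved
in \S 4, and \S 5 contains examples. The case of two variables, which follows
from a standard argument with the Cartier operator, is treated in the Appendix.

\section{$F$-thresholds and multiplier ideals in characteristic $p$}

We keep the notation of the Introduction, with coordinates $z_1,\ldots,z_n$ on
$\AAA^n$, and we put $dz=dz_1\wedge\dots\wedge dz_n$. The letter $q$ stands for a
power $p^e$. By flatness of Frobenius we have $\nu^J_{\fa}(pq)\geq p\nu^J_{\fa}(q)$,
hence $\pt^J(\fa)=\sup_q\nu^J_{\fa}(q)/q$ (see \cite{MTW}).

By a \emph{divisorial valuation} we mean $v=\ord_E$, where $E$ is a prime divisor on a
normal variety with a birational morphism to $\AAA^n$, and the closure of the image
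of $E$ contains the origin. Its log discrepancy is the positive integer
$A(v)=1+\ord_E(dz)$. For $\lambda\geq 0$ we define
$$\cI(\fa^{\lambda}):=\{g\in R\mid A(v)+v(g)>\lambda v(\fa)\text{ for all divisorial }v\},$$
$$\xi^J(\fa):=\sup\{\lambda\geq 0\mid \cI(\fa^{\lambda})\not\subseteq J\}.$$
If $\fa$ has a log resolution, these are the usual multiplier ideals and jumping
coefficients. We do not assume that it has one.

A wedge product of logarithmic differentials has at most a simple pole along $E$.
Hence, for nonzero rational functions $h_1,\ldots,h_n$ and $u$,
\begin{equation}\label{logform}
\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_n}{h_n}=u\,dz
\quad\Longrightarrow\quad A(v)+v(u)\geq 0.
\end{equation}
Equality holds if $h_1$ is a uniformizer of $v$ and the other $h_i$ are units whose
residues form a separating transcendence basis of $k(E)$.

For integral exponents, $\cI(\fa^N)$ is Lipman's adjoint ideal. We will use his form
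of the Brian\c{c}on--Skoda theorem, valid in any characteristic
(\cite[\S 1.4]{Li}, see also \cite[Chapter~18]{HS}): for every nonzero ideal
$I\subseteq R$ and every $N\geq 1$,
\begin{equation}\label{lipman}
\cI(I^{N+n-1})\subseteq I^N.
\end{equation}

Let $C^e\colon R\to R$ be the additive map with $C^e(w^qu)=wC^e(u)$ that sends
$(z_1\cdots z_n)^{q-1}$ to $1$ and kills the other monomials with all exponents $<q$.
Then $u\,dz\mapsto C^e(u)\,dz$ is the $e$th iterate of the Cartier operator, and
$u\in J^{[q]}$ if and only if $C^e(uR)\subseteq J$. The next lemma is the usual argument
showing that $F$-pure pairs are log canonical \cite{HW}.

\begin{lemma}\label{cartier}
If $u\in R\smallsetminus J^{[q]}$, then there is $g\in R\smallsetminus J$ such that
$A(v)+v(g)>v(u)/q$ for every divisorial $v$.
\end{lemma}

\begin{proof}
Choose $w\in R$ such that $g:=C^e(uw)\notin J$. At a general point of $E$, take local
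coordinates $t_1,\ldots,t_n$ with $E=\{t_1=0\}$, and let
$\eta=t_1^{-1}dt_1\wedge\dots\wedge dt_n$. If $h\,dz=h'\eta$, then $v(h')=A(v)+v(h)$.
The iterated Cartier operator does not depend on the coordinates, and it maps
$t_1^j\cO\eta$ into $t_1^{\lceil j/q\rceil}\cO\eta$. Therefore
$A(v)+v(g)\geq (A(v)+v(uw))/q>v(u)/q$.
\end{proof}

\begin{proposition}\label{bounds}
For all $\fa$ and $J$ we have
$$\pt^J(\fa)\leq\xi^J(\fa)\leq\min\{n\pt^J(\fa),\ \pt^J(\fa)+n\}.$$
If $\fa$ is principal, then $\xi^J(\fa)-\pt^J(\fa)\leq 1-\frac{1}{n}$.
\end{proposition}

\begin{proof}
Put $c=\pt^J(\fa)$, $\xi=\xi^J(\fa)$ and $\nu(q)=\nu^J_{\fa}(q)$.
Lemma~\ref{cartier}, applied to an element of $\fa^{\nu(q)}\smallsetminus J^{[q]}$, gives
$\nu(q)/q\leq\xi$. Hence $c\leq\xi$.

From $\fa^{\nu(q)+1}\subseteq J^{[q]}\subseteq J^q$ we get, as $q\to\infty$, that
$c\cdot v(\fa)\geq v(J)$ for every $v$. By (\ref{lipman}), this implies
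$\cI(\fa^{nc})\subseteq\cI(J^n)\subseteq J$, so $\xi\leq nc$.
If $N=\lfloor c\rfloor+1$, then $(\fa^N)^{[p]}\subseteq\fa^{Np}\subseteq J^{[p]}$, so
$\fa^N\subseteq J$. Now (\ref{lipman}) gives $\xi\leq N+n-1\leq c+n$.

Suppose that $\fa=(f)$. Then $\cI(f^{1+\lambda})=f\cdot\cI(f^{\lambda})$ and
$(J^{[q]}\colon f^q)=(J\colon f)^{[q]}$. If $f\notin J$, it follows that replacing $J$ by
$(J\colon f)$ lowers both $c$ and $\xi$ by $1$. By induction on the colength of $J$, we may
assume that $f\in J$. In this case $\xi\leq 1$, and $\xi-c\leq\xi-\xi/n\leq 1-1/n$.
\end{proof}

These bounds do not improve as $p$ grows. The question studied in this paper is whether
better ones exist.

\begin{problem}\label{prob}
Given $n$ and $\varepsilon>0$, is there $p_0$ such that
$\xi^J(\fa)-\pt^J(\fa)\leq\varepsilon$ for all $p\geq p_0$ and all $\fa$ and $J$ in $n$ variables?
\end{problem}

\begin{remark}
By \cite{MTW}, the test ideal $\tau(\fa^{\lambda})$ is contained in $J$ if and only if
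$\lambda\geq\pt^J(\fa)$. Every ideal of $R$ is an intersection of ideals of finite colength.
Thus Problem~\ref{prob} asks whether for each $\varepsilon>0$ the inclusion
$\cI(\fa^{\lambda+\varepsilon})\subseteq\tau(\fa^{\lambda})$ holds for all $\fa$ and $\lambda$,
once $p$ is large in terms of $n$ and $\varepsilon$.
\end{remark}

We will also need to know that gaps add up.

\begin{proposition}\label{sum}
For $i=1,2$, let $\fa_i$ and $J_i$ be ideals as above, in two disjoint sets of variables.
If $\fa=\fa_1+\fa_2$ and $J=J_1+J_2$, then
$$\pt^J(\fa)\leq\pt^{J_1}(\fa_1)+\pt^{J_2}(\fa_2)\quad\text{and}\quad
\xi^J(\fa)\geq\xi^{J_1}(\fa_1)+\xi^{J_2}(\fa_2).$$
\end{proposition}

\begin{proof}
The first inequality follows from
$\fa^{t_1+t_2+1}\subseteq\fa_1^{t_1+1}+\fa_2^{t_2+1}$.
For the second, let $g_i\in\cI(\fa_i^{\lambda_i})\smallsetminus J_i$. The ring $R/J$ is the
tensor product of the two quotient rings, so $g_1g_2\notin J$. It is therefore enough to show that
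$g_1g_2\in\cI(\fa^{\lambda_1+\lambda_2})$.

Let $v$ be divisorial. Its restriction $v_i$ to the $i$th function field is either trivial or a
multiple of a divisorial valuation. Extend $A$ to multiples by homogeneity, and let it be $0$ on
the trivial valuation. By the equality case in (\ref{logform}), the standard volume form of the
$i$th factor is $u_i\eta_i$, where $\eta_i$ is a wedge product of logarithmic differentials and
$v_i(u_i)=A(v_i)$. Applying (\ref{logform}) to $\eta_1\wedge\eta_2$ gives
$A(v)\geq A(v_1)+A(v_2)$. If some $v_i$ is nontrivial, then
$$A(v)+v(g_1g_2)>\lambda_1v(\fa_1)+\lambda_2v(\fa_2)\geq(\lambda_1+\lambda_2)v(\fa).$$
If both are trivial, then $v(\fa)=0$ and the required inequality is clear.
\end{proof}

\section{Frobenius pull-backs of families of hypersurfaces}

In this section we fix integers $r\geq 2$ and $s\geq 1$ with $n=r+s$, and an integer $d\geq 2$ prime
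to $p$. We work with the rings
$$S=k[x_1,\ldots,x_r,y_1,\ldots,y_s]\supseteq T=k[X_1,\ldots,X_r,y_1,\ldots,y_s],
\qquad X_i=x_i^p,$$
and $R$ is the localization of $S$ at the origin. We give $T$ its standard grading. On $S$ we use
a different grading, with $\deg x_i=1$ and $\deg y_j=p$.

Let $G\in T$ be homogeneous of degree $d$, with $G(0,y)=y_1^d+\dots+y_s^d$. We view it as a
family of polynomials in $y$, parametrized by $X$, and we study
$$f:=G(x_1^p,\ldots,x_r^p,y_1,\ldots,y_s)\in S_{pd}.$$
For $0<b<p$, we say that $G$ is \emph{$b$-admissible} if
$$G(X^0,y^0+y)^b\notin(y_1^p,\ldots,y_s^p)\quad\text{for all }
X^0\in k^r\smallsetminus\{0\}\text{ and }y^0\in k^s.$$
This is a condition on the singularities of the individual members of the family.
It implies that the multiplier ideal of $f$ is large.

\begin{proposition}\label{mult}
If $G$ is $b$-admissible, then $S_{bd}\subseteq\cI(f^{b/p})$.
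\end{proposition}

\begin{proof}
Let $v$ be divisorial, and let $\theta$ be the minimum of the numbers $v(x_i)$ and $v(y_j)/p$. Every
$g\in S_{bd}$ satisfies $v(g)\geq bd\theta$, so it is enough to show that
\begin{equation}\label{goal}
A(v)>\frac{b}{p}\bigl(v(f)-pd\theta\bigr).
\end{equation}

Suppose first that the minimum is attained by some $x_i$, say by $x_1$. Let $W$ be the affine space
with coordinates $x_1$, $u_i=x_i/x_1$ for $i\geq 2$, and $w_j=y_j/x_1^p$. The morphism $W\to\AAA^n$
is birational, $v$ has a center on $W$, and $A(v)\geq A_W(v)$, where $A_W$ is the log discrepancy on $W$.
We have $f=x_1^{pd}h$, with $h=G(1,u_2^p,\ldots,u_r^p,w)$. Choose a closed point $P$ in the closure
of the center. The restriction of $h$ to the subspace through $P$ on which $x_1$ and the $u_i$ are constant
is $G(X^0,w)$, for some $X^0\neq 0$. By admissibility, $h^b\notin\fm_P^{[p]}$. Lemma~\ref{cartier}, applied
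at $P$ with $J=\fm_P$, gives $A_W(v)>\frac{b}{p}v(h)$. This proves (\ref{goal}).

In the remaining case we may assume that $p\theta=v(y_1)<v(x_i^p)$ for all $i$. Modulo the maximal ideal of
the valuation ring of $v$, we then have
$$f/y_1^d\equiv 1+\sum_{j\geq 2}(y_j/y_1)^d.$$
If $v(f)=d\,v(y_1)$, then (\ref{goal}) just says that $A(v)>0$. Otherwise $y_j/y_1$ is a unit for some
$j\geq 2$, say for $j=2$. Since $y_1^{1-d}\,\partial f/\partial y_2\equiv d(y_2/y_1)^{d-1}$, we get
$v(\partial f/\partial y_2)=(d-1)v(y_1)$. Applying (\ref{logform}) to
$x_1,\ldots,x_r,y_1,f,y_3,\ldots,y_s$, we obtain
$$A(v)\geq v(f)-v(\partial f/\partial y_2)\geq v(f)-d\,v(y_1)>0.$$
As $b<p$, this gives (\ref{goal}).
\end{proof}

We now turn to the Frobenius powers that contain $f^a$. Since $f$ involves the $x_i$ only through their
$p$th powers, only the Cartier operator in the variables $y$ plays a role, as for the relative test
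ideals of \cite{PSZ}. We bound its image by the reduction of pole order of Dwork and Griffiths
(see \cite{Gr}).

\begin{lemma}\label{count}
Let $a\geq 1$ and $\ell\geq 0$ be integers, and put $m=\ell+s(p-1)-ad$. Suppose that $m\geq 0$ and
$a+1+m/d<p$. Then there is a homogeneous ideal $I\subseteq S$ such that $f^a\in I^{[p]}$ and
$$\dim_k I_{\ell}\leq 2d^s\binom{m+r-1}{r-1}.$$
\end{lemma}

\begin{proof}
Let $T'=k[X,y_1^p,\ldots,y_s^p]$, with the grading induced from $T$. The Frobenius map is a ring isomorphism
$S\to T'$. It takes $S_{\ell}$ onto $T'_{\ell}$ and preserves the dimensions of subspaces.

The ring $T$ is free over $T'$ on the monomials $y^{\alpha}$ with all $\alpha_j<p$. Let
$\kappa\colon T\to T'$ be the map that takes the coefficient of $(y_1\cdots y_s)^{p-1}$. It lowers degrees
by $s(p-1)$ and vanishes on the image of each $\partial_j=\partial/\partial y_j$. The homogeneous ideal
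$\fb:=\kappa(G^aT)$ of $T'$ contains all the coefficients of $G^a$ in the above basis, so $G^a\in\fb T$.
Let $I\subseteq S$ be the ideal that corresponds to $\fb$ under Frobenius. Then $f^a\in I^{[p]}$, and we have to
bound the dimension of $\fb_{\ell}=\kappa(G^aT_m)$.

Consider the $k[X]$-linear operators
$$\nabla_j(Q):=G\,\partial_jQ+(a+1)Q\,\partial_jG$$
on $T$, and the graded $k[X]$-module $M:=T/\sum_j\nabla_j(T)$. We have
$G^a\nabla_j(Q)=\partial_j(G^{a+1}Q)$, which is killed by $\kappa$. Hence $\fb_{\ell}$ is a quotient of $M_m$.
By the graded Nakayama lemma, it is enough to show that the part of degree $\leq m$ of
$\overline{M}:=M/(X_1,\ldots,X_r)M$ has dimension at most $2d^s$. Indeed, each homogeneous generator of $M$ of degree
$\leq m$ contributes at most $\binom{m+r-1}{r-1}$ to $\dim_kM_m$.

Put $G_0=\sum_jy_j^d$. We have $\overline{M}=k[y]/\sum_j\overline{\nabla}_j(k[y])$, where
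$\overline{\nabla}_j$ is defined by the same formula, with $G_0$ in place of $G$. For $Q\in k[y]$ and $i\geq 0$,
\begin{equation}\label{reduce}
\overline{\nabla}_j(G_0^iQ)=G_0^{i+1}\partial_jQ+(a+i+1)d\,G_0^i\,y_j^{d-1}Q.
\end{equation}
If $i\leq m/d$, then $(a+i+1)d$ is nonzero in $k$. In this case (\ref{reduce}) expresses the class of
$G_0^iy_j^{d-1}Q$ as the class of a multiple of $G_0^{i+1}$ of the same degree. Let $B$ be the set of the
$(d-1)^s$ monomials in $y$ with all exponents $\leq d-2$. It follows that $\overline{M}$ is spanned in degrees
$\leq m$ by the classes of $G_0^i\beta$, with $\beta\in B$ and $0\leq i\leq m/d$.

Next, if $Q$ is homogeneous, Euler's formula gives
$$\sum_j\overline{\nabla}_j(y_jQ)=\bigl(s+\deg Q+(a+1)d\bigr)G_0Q.$$
Taking $Q=G_0^{i-1}\beta$, we see that for $i\geq 1$ the class of $G_0^i\beta$ is zero unless
$$s+\deg\beta+(a+i)d\equiv 0\pmod p.$$
Since $p\nmid d$ and $m/d<p$, for each $\beta$ this congruence has at most one solution with $1\leq i\leq m/d$.
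This leaves at most $2(d-1)^s$ spanning classes, as required.
\end{proof}

Comparing the two estimates gives the criterion on which all our examples are based.

\begin{proposition}\label{criterion}
Let $1\leq a\leq b\leq p-2$ be integers, and suppose that $G$ is $b$-admissible. Put $m=(b-a)d+s(p-1)$, and assume that
\begin{equation}\label{exact}
b+1+\frac{s(p-1)}{d}<p\quad\text{and}\quad
2d^s\binom{m+r-1}{r-1}<\frac{(bd)^{n-1}}{p^s\,(n-1)!}.
\end{equation}
Then there is an $\fm$-primary ideal $J$ such that $\pt^J(f)\leq a/p$ and $\xi^J(f)\geq b/p$.
Moreover, {\rm (\ref{exact})} holds for all sufficiently large $d$ if
\begin{equation}\label{asymptotic}
\Bigl(1-\frac{a}{b}\Bigr)^{r-1}<\frac12\Bigl(\frac{b}{p}\Bigr)^{s}\frac{(r-1)!}{(n-1)!}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell=bd$. Sorting the monomials of $S_{\ell}$ by their exponent $\alpha$ in $y$, we get
$$\dim_kS_{\ell}\geq\sum_{\alpha\in\NN^s}\frac{(\ell-p|\alpha|)_+^{r-1}}{(r-1)!}
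\geq\int_{\RR_+^s}\frac{(\ell-p|t|)_+^{r-1}}{(r-1)!}\,dt=\frac{\ell^{n-1}}{p^s\,(n-1)!},$$
where $|t|=t_1+\dots+t_s$ and $u_+=\max\{u,0\}$. The first condition in (\ref{exact}) says that
$a+1+m/d<p$, so Lemma~\ref{count} applies. By the second condition, the resulting ideal $I$ satisfies
$I_{\ell}\neq S_{\ell}$.

Let $J$ be the ideal generated by $I$ and by all homogeneous elements of degree $>\ell$. It is $\fm$-primary and does
not contain $S_{\ell}$. By Proposition~\ref{mult}, $\xi^J(f)\geq b/p$. On the other hand, $f^a\in J^{[p]}$ implies
$f^{aq/p}\in J^{[q]}$ for all $q\geq p$, and therefore $\pt^J(f)\leq a/p$.

The first condition in (\ref{exact}) holds as soon as $d>s(p-1)$. Both sides of the second one are polynomials in $d$ of
degree at most $n-1$, and (\ref{asymptotic}) is the strict inequality between their coefficients of $d^{n-1}$.
\end{proof}

\section{Gaps between $F$-thresholds and jumping coefficients}

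It remains to find admissible families. We start with $s=1$, where explicit polynomials with $n$ terms will do. Put
$$\rho_n:=1-\bigl(2(n-1)^2\bigr)^{-1/(n-2)}.$$
Thus $\rho_3=7/8$, and $\rho_n\sim 2(\log n)/n$ as $n\to\infty$.

\begin{theorem}\label{thm1}
Let $n\geq 3$ and $\varepsilon>0$. For every sufficiently large prime $p$ and every sufficiently large
$d\equiv -1\pmod p$, the polynomial
$$f=y^d+\sum_{i=1}^{n-1}x_i^{p(d-i+1)}y^{i-1}$$
has the following property: there is an $\fm$-primary ideal $J$ such that
$$\xi^J(f)\geq\frac{1}{n-1}-\varepsilon\quad\text{and}\quad\pt^J(f)\leq\frac{\rho_n}{n-1}+\varepsilon.$$
In particular, Problem~{\rm\ref{prob}} has a negative answer for every $n\geq 3$.
\end{theorem}

\begin{lemma}\label{vandermonde}
Suppose that $p\geq n$, that $d\geq n-1$, and that $0,1,\ldots,n-2,d$ are distinct mod $p$. Then
$G=y^d+\sum_{i=1}^{n-1}X_i^{d-i+1}y^{i-1}$ is $b$-admissible for $b=\lfloor(p-1)/(n-1)\rfloor$.
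\end{lemma}

\begin{proof}
Since $b(n-1)<p$, it is enough to show that for $X^0\neq 0$ every root of $g(y)=G(X^0,y)$ has multiplicity at most
$n-1$. The root $0$ has multiplicity at most $n-2$. At a nonzero root of multiplicity $\geq n$, the polynomials
$(y\partial_y)^jg$ vanish for $0\leq j\leq n-1$. This is a Vandermonde system, with distinct nodes, for the values of
the $n$ terms of $g$. It forces the term $y^d$ to vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $r=n-1$, $s=1$, and $G$ and $b$ as in Lemma~\ref{vandermonde}. Choose $\rho$ with
$\rho_n<\rho<\min\{1,\rho_n+\varepsilon\}$, and put $a=\lceil\rho b\rceil$. The left-hand side of (\ref{asymptotic})
is at most
$$(1-\rho)^{n-2}<\frac{1}{2(n-1)^2},$$
while the right-hand side is $b/(2p(n-1))$, which tends to $1/(2(n-1)^2)$ as $p\to\infty$. Hence (\ref{asymptotic}) holds for large
$p$. Since $b/p\to 1/(n-1)$ and $a/p\to\rho/(n-1)$, the theorem follows from Proposition~\ref{criterion}.
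\end{proof}

Theorem~\ref{thm1} shows that the factor $n$ in Proposition~\ref{bounds} is optimal up to a factor of order $\log n$, even for large
$p$ and for thresholds bounded below in terms of $n$. To make the difference of the two invariants as large as possible,
we need families all of whose members are $F$-pure. This requires more variables $y$, but only logarithmically many.

\begin{theorem}\label{thm2}
Let $n\geq 4$, and put
$$s=\lceil\log_2n\rceil,\qquad\varepsilon_n=\frac{s\log(4n)}{n-s-1}.$$
For every prime $p\geq 5$ there are a polynomial $f$ in $n$ variables and an $\fm$-primary ideal $J$ such that
$$\xi^J(f)\geq 1-\frac{2}{p}\quad\text{and}\quad\pt^J(f)\leq\varepsilon_n+\frac{1}{p}.$$
\end{theorem}

\begin{lemma}\label{general}
With the notation of {\rm\S 3}, if $2^s\geq n$ and $d>s$, then a general $G$ with $G(0,y)=\sum_jy_j^d$ is $(p-1)$-admissible.
\end{lemma}

\begin{proof}
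Let $V$ be the affine space of all such $G$. Fix $X^0\neq 0$ and $y^0$, and write
$$g:=G(X^0,y^0+y)=\sum_jy_j^d+\sum_{|\alpha|<d}c_{\alpha}y^{\alpha}.$$
The affine map $G\mapsto(c_{\alpha})$ is surjective, because $G(X^0,y)-\sum_jy_j^d$ can be any polynomial of degree $<d$.

For a subset $\sigma\subseteq\{1,\ldots,s\}$, let $y_{\sigma}=\prod_{j\in\sigma}y_j$, let $c_{\sigma}$ be the coefficient of
$y_{\sigma}$ in $g$, and let $H_{\sigma}$ be the coefficient of $y_{\sigma}^{p-1}$ in $g^{p-1}$. If
$g^{p-1}\in(y_1^p,\ldots,y_s^p)$, then all $H_{\sigma}$ vanish. Now $H_{\sigma}$ involves only those $c_{\alpha}$ with $\alpha$
supported in $\sigma$, and it is monic of degree $p-1$ in $c_{\sigma}$. By induction on $|\sigma|$, the equations $H_{\sigma}=0$ leave
finitely many possibilities for the $2^s$ coefficients $c_{\sigma}$, once the other coefficients are fixed. These equations therefore define a
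subset of codimension at least $2^s$ in $V$.

By homogeneity of $G$, admissibility only has to be checked at the points $(X^0,y^0)$ for which some coordinate of $X^0$ is $1$. These form
$r$ affine spaces of dimension $n-1<2^s$. Hence the $G$ for which all $H_{\sigma}$ vanish at some such point lie in a proper closed
subset of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $r=n-s\geq 2$, $b=p-2$, and $a=\min\{b,\lceil\varepsilon_np\rceil\}$. By Lemma~\ref{general}, for every $d>s$ prime to $p$ there is a
$G$ that is $(p-1)$-admissible, and hence $b$-admissible. By Proposition~\ref{criterion}, it is enough to check (\ref{asymptotic}).
Since $b/p\geq 3/5$, its right-hand side is at least
$$\frac12\Bigl(\frac{3}{5n}\Bigr)^s>(4n)^{-s}.$$
The left-hand side is $0$ if $a=b$. Otherwise it is at most
$$e^{-(r-1)a/b}\leq e^{-(r-1)\varepsilon_n}=(4n)^{-s}.\qedhere$$
\end{proof}

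We can now collect the estimates stated in the Introduction.

\begin{proof}[Proof of Corollary~\ref{summary}]
If $n=1$, $\fa=(z^i)$ and $J=(z^j)$, then both invariants equal $j/i$. The case $n=2$ is Proposition~\ref{surface} in the Appendix.
This proves (i).

The upper bounds in (ii) and (iii) are in Proposition~\ref{bounds}. Theorem~\ref{thm1} gives
$\liminf_p\delta_3(p)\geq\frac12-\frac{7}{16}=\frac{1}{16}$. By Proposition~\ref{sum} we have
$\delta_{n_1+n_2}(p)\geq\delta_{n_1}(p)+\delta_{n_2}(p)$. Since all these numbers are nonnegative, we get the lower bound in (ii).
The lower bound in (iii) follows from Theorem~\ref{thm2}, because $\varepsilon_n=O((\log n)^2/n)$.
\end{proof}

\section{Examples}

The first example shows that the degree of $G$ can be kept fixed as $p$ grows, and the second one is a variant with equations of
bounded degree. The last one is well known, and we include it for contrast.

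\begin{example}\label{ex_trinomial}
Let $p>450$ be a prime, and let
$$f=y^{100}+x_1^{100p}+x_2^{99p}y.$$
This is the case $n=3$, $d=100$ of Lemma~\ref{vandermonde}, so we may take $b=(p-1)/2$. Let $a=b-\lceil p/20\rceil$. The first
condition in (\ref{exact}) is clear. For the second, note that $m+1<6p+100$, so
$$2d(m+1)<1200p+20000\leq 1250(p-2)<\frac{(bd)^2}{2p}.$$
By Proposition~\ref{criterion}, there is $J$ with $\xi^J(f)-\pt^J(f)\geq 1/20$.
In terms of the invariants of \cite{MTW}, this gives $p\,\xi^J(f)-\nu^J_f(p)\geq p/20$.
\end{example}

\begin{example}\label{ex_bounded}
Keep the notation of Example~\ref{ex_trinomial}. By repeated squaring and multiplication, one can reach $x_1^p$ and $x_2^p$ in
$t\leq 4\log_2p$ steps. Introduce a variable $u_j$ for each step, and let $q_j$ be the difference between $u_j$ and the corresponding
product of two earlier variables. Modulo $(q_1,\ldots,q_t)$, two of the new variables, say $u'$ and $u''$, are equal to $x_1^p$ and $x_2^p$.
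Hence
$$\fa:=\bigl(y^{100}+(u')^{100}+(u'')^{99}y,\,q_1,\ldots,q_t\bigr)=(f,q_1,\ldots,q_t).$$
The functions $x_1,x_2,y,q_1,\ldots,q_t$ are coordinates on $\AAA^{t+3}$. By Propositions~\ref{bounds} and~\ref{sum}, the two invariants of
$\fa$ with respect to $J+(q_1,\ldots,q_t)$ differ by at least $1/20$. Thus a gap of fixed size occurs for ideals generated in degree at
most $100$, with coefficients $\pm1$, in a characteristic that is exponentially large in the number of variables.
\end{example}

\begin{example}\label{ex_fermat}
Let $f=z_1^{p+1}+\dots+z_n^{p+1}$ with $p\geq n$, and let $J=\fm$ (such forms are studied in \cite{KKP}). Since $f\in\fm^{[p]}$, we have
$\pt^{\fm}(f)\leq 1/p$. The blow-up of the origin is a log resolution, so $\xi^{\fm}(f)=n/(p+1)$. The ratio of the two invariants
tends to $n$, but both tend to zero, so examples of this type have no bearing on Problem~\ref{prob}.
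\end{example}

\section{Appendix}

We show that Problem~\ref{prob} has a positive answer in two variables. The proof follows Hara's method \cite{Ha} of lifting
sections through the logarithmic Cartier operator. On a surface, the vanishing that this method requires can be checked by hand.

\begin{proposition}\label{surface}
If $n=2$, then $\nu^J_{\fa}(p)\geq p\,\xi^J(\fa)-3$ for all $p$, $\fa$ and $J$. In particular,
$\xi^J(\fa)-\pt^J(\fa)\leq 3/p$.
\end{proposition}

Let $Y\to\operatorname{Spec}R$ be a log resolution of $\fa$, obtained by blowing up closed points, and write $\fa\cO_Y=\cO_Y(-F)$. Let
$E=\sum_iE_i$ be the reduced divisor whose support is the union of the support of $F$ and the exceptional locus. Put
$\cG=\Omega^1_Y(\log E)(-E)$. The fibers of $Y$ over $\operatorname{Spec}R$ have dimension at most one, so $H^2$ vanishes on coherent sheaves on $Y$.

\begin{lemma}\label{zero}
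For every $N\geq 1$, the map $H^1(\cG(-NF))\to H^1(\cG(-(N-1)F))$ induced by inclusion is zero.
\end{lemma}

\begin{proof}
We first show that $\fa$ annihilates $H^1(\cG)$, using the exact sequence
$$0\to\cG\to\Omega^1_Y\to\bigoplus_i\Omega^1_{E_i}\to 0.$$
If $\sigma$ is the blow-up of a point on a smooth surface, then $\sigma_*\Omega^1=\Omega^1$ and $R^1\sigma_*\Omega^1$ has length one.
Hence the length of $H^1(\Omega^1_Y)$ is the number of exceptional curves. The same holds for $\bigoplus_iH^1(\Omega^1_{E_i})$, because the other
components of $E$ are affine. The map between these two modules is surjective, since $H^2(\cG)=0$, so it is bijective. It follows that
$H^1(\cG)$ is a quotient of $\bigoplus_iH^0(\Omega^1_{E_i})$. This module is annihilated by $\fa$, which vanishes on every $E_i$.

The ideal $\fa^N$ generates $\cO_Y(-NF)$. By the vanishing of $H^2$, the module $H^1(\cG(-NF))$ is the sum of the images of $H^1(\cG)$ under
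multiplication by the products $hh'$, with $h\in\fa$ and $h'\in\fa^{N-1}$. The composition of such a multiplication with the inclusion into
$\cG(-(N-1)F)$ factors as
$$\cG\overset{h}{\longrightarrow}\cG\overset{h'}{\longrightarrow}\cG(-(N-1)F),$$
and the first map is zero on $H^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surface}]
For $N\geq 0$, the Cartier operator gives an exact sequence of coherent $\cO_Y^p$-modules
\begin{equation}\label{cartier_seq}
\cG(-NF)\overset{d}{\longrightarrow}\omega_Y(-NF)\overset{C}{\longrightarrow}
\omega_Y(-\lfloor NF/p\rfloor)\longrightarrow 0.
\end{equation}
To check this, take local coordinates $t_1,t_2$ adapted to $E$, in which $NF$ has multiplicities $b_1,b_2$. The middle term is generated over
$\cO_Y^p$ by the forms $t^{\alpha}\,d\log t_1\wedge d\log t_2$ with $b_i<\alpha_i\leq b_i+p$, and these form a basis. If $p\nmid\alpha_i$, such a form is a
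constant multiple of $d(t^{\alpha}d\log t_j)$, where $j\neq i$. The one remaining form is mapped by $C$ to a generator of the last term.

Let $\cK_N$ be the kernel of $C$ in (\ref{cartier_seq}). The map $H^1(\cG(-NF))\to H^1(\cK_N)$ is surjective. By Lemma~\ref{zero}, it follows that
$H^1(\cK_N)\to H^1(\cK_{N-1})$ is zero for $N\geq 1$.

Now let $N=\lceil p\,\xi^J(\fa)\rceil-1$. We may assume that $N\geq 3$, since otherwise there is nothing to prove. As $N/p<\xi^J(\fa)$, there is
$g\in\cI(\fa^{N/p})\smallsetminus J$. The form $g\,dz$ is a section of $\omega_Y(-\lfloor NF/p\rfloor)$. Its coboundary in $H^1(\cK_N)$ maps to zero in
$H^1(\cK_{N-1})$. Therefore $g\,dz=C(u\,dz)$ for some section $u\,dz$ of $\omega_Y(-(N-1)F)$. Since $Y$ is regular, we have $u\in\cI(\fa^{N-1})$, and this ideal is
contained in $\fa^{N-2}$ by (\ref{lipman}). Finally, $u\notin J^{[p]}$ because $g\notin J$. We conclude that
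$\nu^J_{\fa}(p)\geq N-2\geq p\,\xi^J(\fa)-3$.
\end{proof}

\end{document}
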